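# Linear Moment Equations of Guaranteed Accuracy for Complex Reaction Networks on Surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Reactions on interstellar dust grains involve so few particles that rate equations fail, and for complex networks the master equation is too large to solve. Linear moment equations are a compact alternative, but their accuracy across grain sizes has rested mainly on numerical examples. We construct linear moment equations whose error bound is independent of the grain size and of the number of species, $J$. Accuracy $\varepsilon$ is reached at order $O[(1+\Gamma)^3\log(1/\varepsilon)]$, where the coupling $\Gamma$ need not be small. Over a finite time, this holds for every network of pair reactions with at most one reactive product. It holds for all times when there are no reactive products. It also holds for all times in the water and methanol networks, at any hydrogen flux, when the heavier species are sufficiently dilute. For networks of bounded degree, a second construction uses only $J\,\mathrm{poly}(1/\varepsilon)$ equations. For general networks the number of equations is $J^{O(\log(1/\varepsilon))}$. We prove that this exponent is optimal among linear methods, up to a factor of order $\log\log(1/\varepsilon)$.

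## I. Introduction

On a large surface the numbers of adsorbed particles hardly fluctuate, and rate equations describe their reactions well. An interstellar dust grain may carry only a few reactive atoms, and a stochastic description is then needed [1]. The master equation provides one, but its size grows exponentially with the number of species. It can be truncated with a controlled error [2], at a cutoff that increases with the size of the grain.

Building on work on molecular hydrogen [3], Barzel and Biham proposed a linear system with one moment equation per species and one per reaction [4]. They showed that it gives the hydrogen recombination rate correctly on both small and large grains, and asserted that the same is true for complex networks. Their later binomial moment equations can be truncated at any order [5]. The order is raised until the results appear to converge, with no error bound. The hybrid method of Du and Parise [6] instead switches to a deterministic closure for abundant species.

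Rigorous results are available in related settings. Semidefinite programs give upper and lower bounds on the moments of a given network [7]. In the large-grain limit the moment hierarchy becomes the Carleman linearization of the rate equations. Its standard error bounds require weak nonlinearity or short times [8], and conformal maps have recently been used to extend its convergence in specific models [9]. For mean-field particle systems, expansions in the inverse system size are known at every fixed order [10]. They have been combined with Romberg extrapolation [11] and made uniform in time for interacting Brownian particles [12]. We know of no closure with a convergence rate that is uniform in the grain size, the number of species and the time without a weak-coupling assumption.

In this paper we give two such closures and a nearly matching lower bound. Both closures rest on one estimate: the response of the network to any number of added particles is dominated by a scalar Riccati equation.

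Several of the tools are borrowed. The operator notation is Doi's [13], and bounding differences of a semigroup is standard in Stein's method [14]. The fact that pair annihilation does not amplify a one-particle discrepancy is known from matching models [15]. Extrapolation in the system size appears in Ref. [11]. Analytic continuation of a local expansion is the method of Barvinok and of Patel and Regts [16]. Lower bounds on the dimension of linear approximations appear in other settings in Ref. [17].

Section II introduces the model and shows where the closure of Ref. [4] fails. Section III treats general networks and Sec. IV treats sparse ones. The lower bound is derived in Sec. V, and Sec. VI summarizes the results and their limitations.

## II. Complex Reaction Networks

### A. The Master Equation

Consider a grain with $S$ sites, empty at $t=0$, and reactive species $X_1,\dots,X_J$. Species $X_i$ arrives with a piecewise continuous flux $F_i(t)\propto S$. Each of its particles desorbs at rate $W_i>0$.

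Each unordered pair of particles, of species $i$ and $j$, reacts at rate $k_{ij}=k_{ji}\propto1/S$. The reaction removes the pair and leaves at most one reactive product. The partial rate for the product $X_l$ is $k_{ij}^l$, so that $\sum_lk_{ij}^l\le k_{ij}$. All the networks of Ref. [4] have this form.

Let $N=(N_1,\dots,N_J)$ be the populations and $|N|$ their sum. Define
$$D_ig(N)=g(N+e_i)-g(N),\qquad M_ig(N)=N_i\,g(N-e_i).$$
These operators satisfy $[D_i,M_j]=\delta_{ij}$. The master equation is equivalent to $d\langle g\rangle/dt=\langle Lg\rangle$, where
$$
\begin{aligned}
L&=\sum_iF_iD_i-\sum_iW_iM_iD_i-\frac12\sum_{ij}M_iM_jG_{ij},\\
G_{ij}&=k_{ij}(D_i+D_j+D_iD_j)-\sum_lk_{ij}^lD_l .
\end{aligned}\tag{1}
$$

We write $P_{t',t}g(N)$ for the mean of $g$ at time $t$, given the state $N$ at time $t'$. Only adsorption increases $|N|$. Hence $P_{t',t}$ preserves polynomial growth, and the backward equation and Duhamel's formula hold for functions of polynomial growth.

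### B. The Moment Equations

For a multi-index $\alpha$, the function $M^\alpha1$ is a product of falling factorials. The factorial moments $m_\alpha=\langle M^\alpha1\rangle$ obey the hierarchy [5]
$$
\begin{aligned}
\dot m_\alpha={}&\sum_i\alpha_iF_i\,m_{\alpha-e_i}-\Big(\sum_i\alpha_iW_i+\kappa_\alpha\Big)m_\alpha\\
&-\sum_{ij}\alpha_ik_{ij}\,m_{\alpha+e_j}+\frac12\sum_{ijl}\alpha_lk_{ij}^l\,m_{\alpha-e_l+e_i+e_j},
\end{aligned}\tag{2}
$$
where $\kappa_\alpha=\frac12\sum_{ij}k_{ij}\alpha_i(\alpha_j-\delta_{ij})$. This number is the eigenvalue, on $M^\alpha1$, of the operator
$$Q=\frac12\sum_{ij}k_{ij}M_iM_jD_iD_j .$$
The mean populations are $m_{e_i}$. The rate of the reaction between $X_i$ and $X_j$ is $k_{ij}m_{e_i+e_j}$, halved when $i=j$.

### C. The Water-Producing Network

Consider the reactions H + H → H₂, O + O → O₂, H + O → OH and H + OH → H₂O, with no flux of OH. In the steady state the equations of Ref. [4] give
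$$\langle N_{\rm H}N_{\rm OH}\rangle=\frac{F_{\rm H}\langle N_{\rm OH}\rangle}{W_{\rm H}+W_{\rm OH}+k_{\rm H,OH}} .$$

Take the limit of large grains and then of weak flux. Both $\langle N_{\rm H}\rangle\simeq F_{\rm H}/W_{\rm H}$ and $\langle N_{\rm OH}\rangle$ are then correct to leading order. The pair moment should be their product, but it is smaller by the factor $W_{\rm H}/(W_{\rm H}+W_{\rm OH})$. For equal desorption rates, half of the water production is lost.

The cause is the last term of Eq. (2). It involves a third moment, yet it has the same order in the flux as the terms that were kept. The large-grain accuracy found for hydrogen therefore does not extend to general networks.

### D. The Coupling Strength

We assign to each species two weights, $w_i\ge1$ independent of $S$ and $\beta_i\ge0$ proportional to $1/S$. They must satisfy
$$
\begin{gathered}
w_l\le\max(w_i,w_j),\quad \beta_l\le\max(\beta_i,\beta_j)\quad\text{if }k_{ij}^l>0,\\
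k_{ij}(w_j-w_i)+\sum_lk_{ij}^lw_l\le w_i\beta_j\quad\text{for all }i,j .
\end{gathered}\tag{3}
$$
Such weights always exist: take every $w_i$ equal to 1 and every $\beta_i$ equal to $\max_{ab}\sum_lk_{ab}^l$.

Let $k=\max k_{ij}>0$ and $W=\min W_i$. Let $\rho\propto S$ and $\nu$, independent of $S$, be bounds such that at all times
$$\sum_iw_iF_i\le W\rho,\qquad\sum_i\beta_iF_i\le W\nu .$$
For a time horizon $T$ we define
$$\mu=W-\nu,\qquad \tau_x=\int_0^xe^{-\mu y}dy,\qquad \tau=\tau_T,\qquad\Gamma=(k\rho+\nu)\tau. \tag{4}$$
We will use $e^{-\mu x}=1-\mu\tau_x$, which implies $W\tau\le1+\Gamma$.

The coupling $\Gamma$ does not depend on $S$, and it involves the species only through total fluxes and extreme rates. It is finite for every network when $T$ is finite. When $\nu<W$ we may take $T=\infty$, which includes the steady state. Three cases are of particular interest.

* **No reactive products.** Here $\nu=0$ at any flux, and $\Gamma=k\sup_t\sum_iF_i/W^2$ for $T=\infty$. For hydrogen recombination $\Gamma=2\gamma$, where $\gamma$ is the parameter that separates first-order from second-order kinetics in Ref. [4].
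* **The water network.** Take $w_{\rm O}=2$, $w_{\rm H}=w_{\rm OH}=1$, $\beta_{\rm O}=2k_{\rm H,O}$ and $\beta_{\rm H}=\beta_{\rm OH}=0$. The condition $\nu<W$ becomes $2k_{\rm H,O}F_{\rm O}<W^2$. The parameters of Ref. [4] give $\nu/W\approx0.35$.
* **The methanol network.** This adds the successive hydrogenation of CO to CH₃OH, together with O + CO → CO₂ and O + HCO → CO₂ + H. Give CO, HCO, H₂CO and H₃CO the weights $w=4,3,2,1$. Take $\beta_{\rm H}=0$ and $\beta_j=6k$ for all other species. The condition becomes $6k(F_{\rm O}+F_{\rm CO})<W^2$.

In none of these cases is the hydrogen flux restricted.

If the computed moments differ from the exact ones by $\delta m$, we define the error as
$$\mathcal E=\max\Big\{\rho^{-1}\sum_i|\delta m_{e_i}|,\ \ \rho^{-2}\!\!\sum_{i,j:\,k_{ij}>0}\!\!|\delta m_{e_i+e_j}|\Big\}.\tag{5}$$
The errors in all the populations thus add up to at most $\rho\,\mathcal E$, and those in all the reaction rates to at most $k\rho^2\mathcal E/2$. As Eq. (9) below shows, $\rho$ and $k\rho^2/2$ bound the total population and the total reaction rate.

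## III. Moment Equations for Grains of Any Size

### A. Construction of the Equations

To close Eq. (2) at order $K$, set $m_\alpha=0$ for $|\alpha|>K$. In the adsorption term, replace $m_{\alpha-e_i}$ by
$$m_{\alpha-e_i}-\sum_{|\eta|=K,\ \eta\ge\alpha-e_i}\frac{m_\eta}{(\eta-\alpha+e_i)!}.\tag{6}$$
The result is the exact set of moment equations for a grain that rejects arrivals while it holds $K$ particles, because the probability of such a state $\eta$ is $m_\eta/\eta!$. We denote its solution by $m^{[K]}_\alpha(S)$.

Choose an integer $n\ge1$ and set
$$\Lambda=(2+3\Gamma)^3,\qquad K=\lceil65\Lambda n\rceil .$$
Let $S_0$ be the grain size at which $\rho=16\Lambda n$. For $S\le2S_0$ we use $m_\alpha^{[K]}(S)$ directly.

For $S>2S_0$ we solve the same equations on $n$ reference grains, of sizes $S_j=S_0/h_j$, where $h_j=(n+j)/2n$ and $j=1,\dots,n$. The estimate is
$$\tilde m_\alpha(S)=\sum_{j=1}^n\ell_j(S_0/S)\Big(\frac S{S_j}\Big)^{|\alpha|}m_\alpha^{[K]}(S_j),\qquad\ell_j(h)=\prod_{i\ne j}\frac{h-h_i}{h_j-h_i}.\tag{7}$$
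The same $n$ solutions serve all large grains.

**Result 1.** *For every network, every $S$ and every $t\le T$, this procedure gives $\mathcal E\le2^{1-n}$. It uses at most $n\binom{J+K}{K}$ linear equations.*

At fixed $\Gamma$ and accuracy, the number of equations is polynomial in $J$. At fixed $J$, it is polynomial in $\Gamma$ and $\log(1/\mathcal E)$. The rest of this section proves the result.

### B. The Response to Added Particles

Let $\hat u=\sum_iw_iM_i$ and $\hat v=\sum_i\beta_iM_i$. To an entire function $\phi(u,v)$ with nonnegative Taylor coefficients we associate the function of state
$$\hat\phi=\phi(\hat u,\hat v)1 .$$
At each $N$ this is a finite sum. It is nonnegative, and so are all its differences, because $D_i$ acts on $\phi$ as $w_i\partial_u+\beta_i\partial_v$.

The first line of Eq. (3) gives $G_{ij}\hat\phi\ge0$. Therefore
$$L\hat\phi\le\widehat{L_0\phi},\qquad L_0=W(\rho-u)\partial_u+W(\nu-v)\partial_v .\tag{8}$$
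Applying this to monomials, by induction on the degree and starting from the empty grain, we find
$$\langle\hat\phi\rangle\le\phi(\rho,\nu).\tag{9}$$
Both inequalities remain true if arrivals are rejected at $|N|=K$.

For a list $A$ of $r$ species, let $D_A=\prod_{a\in A}D_a$ and $w_A=\prod_{a\in A}w_a$. Consider a formal series $\Phi=\sum_r\Phi_r(u,v)s^r/r!$, with each $\Phi_r$ of the type above. We write $g\prec\Phi$ if
$$|D_Ag|\le w_A\hat\Phi_r\quad\text{for all }r\ge0\text{ and all lists }A\text{ of length }r.$$

**Lemma 1.** *If $g$ has polynomial growth and $g\prec\Phi$, then*
$$
\sum_iF_iD_ig\prec W\rho\,\partial_s\Phi,\qquad Qg\prec\frac k2(u+s)^2\partial_s^2\Phi,\qquad P_{t-x,t}\,g\prec\Phi(u_x,v_x,s_x).
$$
*Here $(u_x,v_x,s_x)$ starts from $(u,v,s)$ and solves, as a formal series in $s$,*
$$\dot u=W(\rho-u),\qquad\dot v=W(\nu-v),\qquad\dot s=(v-W)s+\tfrac32ks^2.\tag{10}$$

*Proof.* The first bound follows from $\sum_iw_iF_i\le W\rho$. For the second, the commutation relations give
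$$D_AQ=\frac12\sum_{ij}k_{ij}M_iM_jD_{A+i+j}+\sum_{a,j}k_{aj}M_jD_{A+j}+\sum_{a<b}k_{ab}D_A ,$$
where $a$ and $b$ run over the entries of $A$. The three terms are bounded by $\frac k2w_A$ times the functions associated with $u^2\Phi_{r+2}$, $2ru\Phi_{r+1}$ and $r(r-1)\Phi_r$, as required.

For the third bound, put $g_A=D_AP_{t-x,t}g$. Commute $D_A$ through Eq. (1) and use $M_j(1+D_j)=N_j$. The backward equation becomes
$$
\begin{aligned}
\partial_xg_A={}&\Big[L-\sum_aW_a-\sum_{a,j}k_{aj}N_j-\sum_{a<b}k_{ab}\Big]g_A\\
&+\sum_{a,j}M_j\Big[\sum_lk_{aj}^lg_{A-a+l}-k_{aj}g_{A-a+j}\Big]\\
&+\sum_{a<b}\Big[\sum_lk_{ab}^lg_{A-a-b+l}-k_{ab}g_{A-a}-k_{ab}g_{A-b}\Big].
\end{aligned}\tag{11}
$$
In the second line, an added particle reacts with a resident one and the discrepancy passes to another species. In the third line, two added particles react with each other. No term lengthens the list $A$. This is what allows arbitrarily fast reactions.

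Let $\mathcal M$ be the operator on the right of Eq. (11), with the minus signs in the last two lines changed to plus signs. Its off-diagonal elements are nonnegative. We apply it to $\psi_A=w_A\hat\Phi_r$.

Since $\hat\Phi_r$ is nondecreasing, $N_j\hat\Phi_r\ge M_j\hat\Phi_r$. For each $a$, the terms involving a resident particle therefore total at most
$$w_{A-a}\sum_j\Big[k_{aj}(w_j-w_a)+\sum_lk_{aj}^lw_l\Big]M_j\hat\Phi_r\le w_A\,\hat v\,\hat\Phi_r ,$$
by Eq. (3). Each pair $a<b$ in the third line contributes at most $3kw_A\hat\Phi_{r-1}$, since $w_a$, $w_b$ and $w_l$ are all at most $w_aw_b$. Together with Eq. (8), this bounds $(\mathcal M\psi)_A$ by $w_A$ times the function associated with
$$L_0\Phi_r+r(v-W)\Phi_r+\tfrac32k\,r(r-1)\Phi_{r-1}.$$

This expression is $\partial_x\Phi_r$ when $\Phi$ is transported along the flow (10). The transport preserves entire coefficient functions with nonnegative Taylor coefficients. Indeed, $u_x$ and $v_x$ are affine with nonnegative coefficients, and
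$$s_x=\frac{s\,e^{\Omega_x}}{1-\frac32ks\int_0^xe^{\Omega_y}dy},\qquad\Omega_x=\int_0^x(v_y-W)\,dy .$$
The transported $\psi$ thus satisfies $\partial_x\psi\ge\mathcal M\psi$.

It remains to compare $g_A$ with $\psi_A$. Restrict attention to lists of length at most $R$, and set $\chi_A=w_A\xi^{|N|}$ with $\xi=2\max w_i$. For $\chi$, the terms involving a resident particle have a nonpositive sum. Hence $\mathcal M\chi\le C\chi$ for some constant $C$.

For $\vartheta>0$, the function $\psi'=\psi+\vartheta e^{(C+1)x}\chi$ satisfies $\partial_x\psi'>\mathcal M\psi'$ and initially exceeds $|g_A|$. On a bounded interval of $x$, the two can meet at only finitely many states, because $g_A$ grows polynomially. At a first contact, $\pm g_A=\psi'_A$, Eq. (11) would give the left derivatives
$$\pm\partial_xg_A\le(\mathcal M\psi')_A<\partial_x\psi'_A .$$
This is impossible at a first contact. Letting $\vartheta\to0$ completes the proof. ∎

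### C. Repeated Perturbations

To bound $\mathcal E$ it suffices to bound the error in the means of the test functions
$$g=\rho^{-d}\sum_{i_1\dots i_d}\theta_{i_1\dots i_d}M_{i_1}\cdots M_{i_d}1,\qquad|\theta|\le1,\quad d=1,2.\tag{12}$$
They satisfy $g\prec[(u+s)/\rho]^d$.

Let $\pi_t$ be any family of probability distributions that obeys Eq. (9). For an operator $V$ and $t\le T$, define $I_0=\pi_t(g)$ and
$$I_p=\int_{0<t_1<\dots<t_p<t}\pi_{t_1}\big(VP_{t_1,t_2}V\cdots VP_{t_p,t}\,g\big)\,dt_1\cdots dt_p .$$
When $V$ depends on time, its successive factors are evaluated at $t_1,\dots,t_p$.

**Lemma 2.** *(a) If $V=Q$, then $|I_n|\le3(\Lambda n/\rho)^n$ for $n\ge1$.*

*(b) If $V=\sum_iF_iD_i$, then $|I_p|\le B\delta^{-p}$ for $p\ge0$, where*
$$\delta=\frac1{6\Gamma(1+\Gamma)},\qquad B=\Big(1+\frac1{3\Gamma}\Big)^2 .$$

*Proof.* Apply Lemma 1 to each factor. By Eq. (9), the final majorant is needed only at $u=\rho$, $v=\nu$, $s=0$. The point $(\rho,\nu)$ is fixed by the flow, and no other operation differentiates in $u$ or $v$. We may therefore set $u=\rho$ and $v=\nu$ throughout.

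The propagator is then replaced by transport $\mathcal T_x$ along $\dot s=-\mu s+\frac32ks^2$. The operator $V$ is replaced by $\mathcal V=\frac k2(\rho+s)^2\partial_s^2$ in case (a), and by $\mathcal V=W\rho\,\partial_s$ in case (b). Define $c_{0,r}=\delta_{r0}$ and
$$c_{p,r}(t)=\int_{0<t_1<\dots<t_p<t}\big[\mathcal V\mathcal T_{t_2-t_1}\cdots\mathcal V\mathcal T_{t-t_p}s^r\big]_{s=0}\,dt_1\cdots dt_p .$$
Then
$$|I_p|\le\sum_{r=0}^d\binom dr\rho^{-r}c_{p,r}(t).\tag{13}$$

Transport does not lower the order of vanishing at $s=0$, so $c_{p,r}=0$ for $r>2p$. For $p\ge1$ we have $c_{p,0}=0$ and $c_{p,r}(0)=0$. Differentiation in $t$ gives
$$\dot c_{p,r}=-r\mu c_{p,r}+\tfrac32kr\,c_{p,r+1}+b_{p,r},\tag{14}$$
where the source in the two cases is
$$
\begin{aligned}
\text{(a)}\quad b_{p,r}&=\tfrac k2r(r-1)\big(\rho^2c_{p-1,r-2}+2\rho c_{p-1,r-1}+c_{p-1,r}\big),\\
\text{(b)}\quad b_{p,r}&=rW\rho\,c_{p-1,r-1}.
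\end{aligned}
$$
For $p\le n$ this is a finite system with nonnegative off-diagonal coefficients. Any supersolution therefore bounds it.

In case (a), define $\sigma(t')$ for $0\le t'\le t$ by
$$\rho/\sigma(t')=e^{-\mu(t-t')}+3k\rho\,\tau_{t-t'} .$$
Then $\dot\sigma=-\mu\sigma+3k\sigma^2$, $\sigma(t)=\rho$ and $\rho/\sigma\le1+3\Gamma$. Substitution in Eq. (14) shows that $Y^p\sigma^r$ is a supersolution for $r\le2n$, provided that
$$Y\ge\frac{2n}{3\sigma}\Big(1+\frac\rho\sigma\Big)^2 .$$
The choice $Y=\Lambda n/\rho$ meets this condition. Equation (13), in which the $r=0$ term vanishes, gives $|I_n|\le3Y^n$.

In case (b), take $\sigma(t')=2\delta W\rho\,\tau_{t'}$, so that $\dot\sigma=2\delta W\rho-\mu\sigma$. Then $\delta^{-p}\sigma^r$ is a supersolution provided that $\frac32k\sigma^2\le\delta W\rho$. This follows from $k\rho\tau\le\Gamma$ and $W\tau\le1+\Gamma$. Since $\sigma/\rho\le1/(3\Gamma)$, Eq. (13) gives the claim. ∎

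### D. The Validity of the Moment Equations

We first bound the effect of the cutoff. Let $\langle\cdot\rangle_K$ denote averages on the grain that rejects arrivals. Duhamel's formula gives
$$\langle g\rangle-\langle g\rangle_K=\int_0^t\Big\langle\mathbf 1_{|N|=K}\sum_iF_iD_iP_{t',t}\,g\Big\rangle_Kdt' ,\tag{15}$$
where the average in the integrand is taken at time $t'$. By Lemma 1, the sum over $i$ is bounded by $W\rho\,\hat\phi$, where $x=t-t'$ and
$$\phi(u,v)=d\,\rho^{-d}u_x^{d-1}e^{\Omega_x}.$$

The binomial theorem gives
$$e^{|N|}M^\alpha1=e^{|\alpha|}M^\alpha\exp\Big[(e-1)\sum_iM_i\Big]1 .$$
Since $w_i\ge1$, it follows that $e^{|N|}\hat\phi$ is bounded by the function associated with $e^{(e-1)u}\phi(eu,ev)$. Equation (9) then yields
$$\langle\mathbf 1_{|N|=K}\,\hat\phi\rangle_K\le e^{-K+(e-1)\rho}\,\phi(e\rho,e\nu).$$

Starting from $(e\rho,e\nu)$, we have $u_x\le e\rho$ and $\Omega_x\le-\mu x+(e-1)\nu\tau$. Integrating Eq. (15), we obtain
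$$|\langle g\rangle-\langle g\rangle_K|\le2eW\tau\,e^{-K+(e-1)(\rho+\Gamma)}\le e^{2+2\rho+3\Gamma-K}.\tag{16}$$
For $S\le2S_0$ we have $\rho\le32\Lambda n$, and the right side is at most $e^{-6n}<16^{-n}$. This proves Result 1 for these grains.

Now consider a grain of size $S=S_0/h$, with $0<h\le1$. Let $L$, $Q$, $P$ and $g$ refer to the size $S_0$, and let $L^S$ be the generator at size $S$. Let $\Theta_h$ average a function over independent retention of each particle with probability $h$. Thus $\Theta_hM^\alpha1=h^{|\alpha|}M^\alpha1$.

On the larger grain the fluxes are divided by $h$ and the reaction constants are multiplied by $h$. In Eq. (2), thinning compensates for these changes in every term except $\kappa_\alpha$. Hence
$$L^S\Theta_h=\Theta_h\,[L+(1-h)Q].\tag{17}$$
This holds for polynomials. It therefore holds for all functions, because at a given state each side involves only finitely many values of the function.

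Let $\pi_t$ be the distribution of the thinned population. Since $\rho$ scales as $S$ and $\beta_i$ as $1/S$, it obeys Eq. (9) with the parameters of the size $S_0$. Moreover, $y(h)=\pi_t(g)$ is exactly the mean of the test function (12) normalized for the size $S$.

By Eq. (17), for any $f$ of polynomial growth,
$$\pi_t(f)=P_{0,t}f(0)+(1-h)\int_0^t\pi_{t'}(QP_{t',t}f)\,dt' .$$
Iterating $n$ times expresses $y(h)$ as a polynomial in $h$ of degree less than $n$, plus the remainder $(1-h)^nI_n$. By Lemma 2(a), this remainder is at most $3\cdot16^{-n}$ throughout $0<h\le1$.

Equation (7) reproduces the polynomial exactly. For $0<h\le1/2$ we have $|h-h_i|\le h_i$, and so
$$\sum_j|\ell_j(h)|\le\sum_{j=1}^n\frac{(2n)!}{(n+1)!\,(j-1)!\,(n-j)!}=\binom{2n}{n-1}2^{n-1}\le\frac{8^n}4 .$$
Adding the remainders and the cutoff errors of the reference grains, we find
$$\mathcal E\le3\Big(1+\frac{8^n}4\Big)16^{-n}+\frac{8^n}4\,16^{-n}<2^{1-n}.$$
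This completes the proof of Result 1.

On very small grains the error is much smaller. Suppose that $\xi\rho\le1/2$. For lists of length one, the function $\chi$ in Lemma 1 satisfies $\mathcal M\chi\le-W\chi/2$. The same comparison argument gives
$$|D_aP_{t-x,t}g|\le\rho^{-d}w_a\xi^{|N|}e^{-Wx/2}.$$
By Eq. (9), the probability that $|N|=K$ is at most $\rho^K/K!$. Equation (15) then gives $\mathcal E\le2\xi^K\rho^{K-1}/K!$. The error in the reaction rates thus vanishes as $S^K$, uniformly in time.

## IV. Diagrammatic Construction for Sparse Networks

An attractive feature of Ref. [4] is that the number of equations grows only linearly with the size of a sparse network. This feature can be kept, with a guarantee of accuracy, by ordering the hierarchy in powers of the flux.

Multiply all fluxes by $\lambda$, and let $m_\alpha^{(p)}$ be the Taylor coefficient of $\lambda^p$ in $m_\alpha$. These coefficients obey Eq. (2) with the superscript $p-1$ in the adsorption term and $p$ everywhere else. In addition, $m_0^{(p)}=\delta_{p0}$. We also have $m_\alpha^{(p)}=0$ for $|\alpha|>p$, because $|\alpha|$ particles require at least $|\alpha|$ arrivals.

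The equations with $p\le K$ therefore close exactly, for any chosen $K\ge2$. Ordered by increasing $p$ and then by decreasing $|\alpha|$, they form a triangular system with negative diagonal elements. The system is stable for all parameters, and its steady state follows by substitution.

An unknown $m_\alpha^{(p)}$ can be drawn by placing $\alpha_i$ markers on node $i$ of the network graph. The other unknowns in its equation are obtained by three moves.

1. Delete a marker and lower $p$ by one.
2. Keep a marker and add one on a reaction partner.
3. Replace a marker by two reactants that produce it.

We start from each species and each reacting pair, with $p\le K$, and discard diagrams that have more than $p$ markers. The term missed in Sec. II C is restored by the third move at $p=3$.

The series in $\lambda$ need not converge at $\lambda=1$, so we resum it. With $\delta$ and $B$ as in Lemma 2, define
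$$\lambda(\zeta)=-\frac\delta2\ln\big[1-(1-e^{-1-2/\delta})\zeta\big],\qquad\zeta_0=\frac{1-e^{-2/\delta}}{1-e^{-1-2/\delta}}<1 .$$
Then $\lambda(0)=0$ and $\lambda(\zeta_0)=1$. Our estimate is
$$\tilde m_\alpha=\sum_{p=1}^K\omega_p\,m_\alpha^{(p)},\qquad\omega_p=\sum_{l=p}^K\zeta_0^{\,l}\,[\zeta^l]\lambda(\zeta)^p ,\tag{18}$$
where $[\zeta^l]$ extracts a Taylor coefficient. The weights $\omega_p$ depend only on $\Gamma$ and $K$.

**Result 2.** *For every network, every $S$ and every $t\le T$, Eq. (18) gives*
$$\mathcal E\le15B\,\frac{\zeta_0^{K+1}}{1-\zeta_0}.$$
*Suppose that there are $E$ reacting pairs, and that each species has at most $\Delta$ partners and is produced by at most $\Delta$ pairs. Then at most $(J+E)K(2\Delta+2)^{2K}$ equations are needed. For fixed $\Gamma$ and $\Delta$, accuracy $\varepsilon$ is thus reached with $J\,\mathrm{poly}(1/\varepsilon)$ equations.*

*Proof.* Let $y(\lambda)$ be the mean of a test function (12) at flux $\lambda F$. The bounds $\rho$ and $\nu$ apply for all $\lambda\in[0,1]$.

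Fix $\lambda_0\in[0,1]$ and iterate Duhamel's formula with the perturbation $(\lambda-\lambda_0)\sum_iF_iD_i$. Lemma 2(b) bounds both the coefficient of $(\lambda-\lambda_0)^p$ and the remainder of order $p$, divided by $|\lambda-\lambda_0|^p$, by $B\delta^{-p}$. The series therefore converges in the complex disk $|\lambda-\lambda_0|<\delta$. It equals $y$ at the points of $[0,1]$ in that disk, and its modulus is at most $B/(1-|\lambda-\lambda_0|/\delta)$.

Any two overlapping disks share a subinterval of $[0,1]$. The series thus define a single analytic function in the $\delta$-neighborhood of $[0,1]$.

For $|\zeta|<1$ we have
$$|\mathrm{Im}\,\lambda(\zeta)|<\pi\delta/4,\qquad-\delta/2<\mathrm{Re}\,\lambda(\zeta)<1+\delta/2 .$$
The distance of $\lambda(\zeta)$ from $[0,1]$ is therefore less than $0.932\,\delta$, and $|y(\lambda(\zeta))|\le15B$. By Cauchy's estimate, the Taylor coefficients of $y(\lambda(\zeta))$ are at most $15B$ in modulus. Equation (18) is its Taylor polynomial of degree $K$, evaluated at $\zeta_0$. Summing the tail gives the error bound.

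To count the equations, note that the first move preserves $p-|\alpha|$. The other two lower it by one, and each splits a marker in two. Starting from $d$ markers, at most $K-d$ splits can occur, so the history of a diagram is a binary forest with at most $2K$ nodes.

Each node is kept, deleted, or split in one of at most $2\Delta$ ways. These choices, listed in depth-first order, determine the diagram. Each of the $J+E$ starting diagrams thus generates at most $(2\Delta+2)^{2K}$ diagrams, and each of those occurs with at most $K$ values of $p$. ∎

The two constructions are complementary. The order required by Result 2 grows exponentially with $\Gamma(1+\Gamma)$, whereas the order in Result 1 grows only as $\Gamma^3$.

## V. The Minimal Number of Equations

For dense networks, the power of $J$ in Result 1 grows with the accuracy. We now show that this is unavoidable.

By a linear method we mean a system $\dot z=\mathcal A(t,F(t))z$ whose initial value does not depend on the flux history. Its estimates are linear functions of $z(t)$, with coefficients that may depend on $t$ and $F(t)$. All coefficients may also depend in any way on the network, on $S$, and on $\rho$ and $\nu$. An inhomogeneous term counts as one more equation. This class includes the linear closures of Refs. [4,5] and both of our constructions.

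**Result 3.** *There is an absolute constant $c>0$ with the following property. Let $r\ge1$, and let $q\ge2$ be a power of two. There are a network with $J=2rq+1$ species, flux bounds with $\Gamma=2$ for $T=\infty$, and a grain size, such that every linear method achieving*
$$\mathcal E\le\varepsilon=(c/r^2)^r$$
*for all fluxes within these bounds has at least $(q-1)^r/2$ equations.*

For fixed small $\varepsilon$ and large $J$, the number of equations must therefore grow at least as $J^r$, where $r\simeq\ln(1/\varepsilon)/[2\ln\ln(1/\varepsilon)]$. Already $r=3$ rules out every linear method with one equation per species and one per reaction.

*Proof.* Let $H$ be a $q\times q$ Hadamard matrix, with entries $\pm1$ and $H^{\mathsf T}H=qI$. The species are $X_{b,i}$, $Y_{b,j}$ and $Z$, where $b=1,\dots,r$ and $i,j=1,\dots,q$. All desorption rates equal 1. The reactions, each with constant $1/S$, are
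$$X_{b,i}+Y_{b,j}\to X_{b,i}\quad\text{if }H_{ij}=1,\qquad Y_{b,j}+Z\to Y_{b,j}.$$
Take $w_i=1$, $\beta_i=1/S$, $\rho=S/2$ and $\nu=1/2$. Then $\Gamma=2$.

Choose two lists, $\mathbf i=(i_1,\dots,i_r)$ and $\mathbf j=(j_1,\dots,j_r)$. During $0\le t<1$, supply each $X_{b,i_b}$ with flux $S/4r$. During $1\le t\le2$, supply instead each $Y_{b,j_b}$ with flux $S/4r$, and $Z$ with flux $S/4$.

The estimates of $\langle N_Z\rangle/S$ at $t=2$ form a $q^r\times q^r$ matrix $\tilde{\mathcal Z}$. The state $z(1)$ depends only on $\mathbf i$, and the estimate is a linear function of $z(1)$ that depends only on $\mathbf j$. The rank of $\tilde{\mathcal Z}$ is therefore at most the number of equations, $N_E$.

By Kurtz's theorem [18], $N/S$ converges in probability on bounded time intervals to the solution of the rate equations as $S\to\infty$. Equation (9) bounds its second moments, so the means converge as well. Let $\mathcal Z$ be the matrix given by the rate equations. Since there are finitely many flux histories, for large enough $S$ every entry of $\tilde{\mathcal Z}-\mathcal Z$ is at most $\varepsilon$ in modulus.

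For $1\le t\le2$, each supplied $X$ has concentration $x=(1-e^{-1})e^{1-t}/4r$. The concentration of $Y_{b,j_b}$ is $y_+$ or $y_-$, according to the sign of $H_{i_bj_b}$, where
$$\dot y_-=\frac1{4r}-y_-,\qquad\dot y_+=\frac1{4r}-y_+-xy_+,\qquad y_\pm(1)=0 .$$
Write $\exp(-\int_t^2y_\pm)=\varphi_0(t)\pm\varphi_1(t)$. Since $y_+\le y_-$, we have $\varphi_1\ge0$. Solving the rate equation for $Z$ gives
$$\mathcal Z=\frac14\int_1^2e^{t-2}\big[\varphi_0(t)\,\mathbf 1\mathbf 1^{\mathsf T}+\varphi_1(t)H\big]^{\otimes r}dt ,$$
where $\mathbf 1$ is the vector of $q$ ones.

Let $U$ be the subspace orthogonal to $\mathbf 1$. On $U^{\otimes r}$, which has dimension $(q-1)^r$, the matrix $\mathcal Z$ acts as $a_rH^{\otimes r}$, with
$$a_r=\frac14\int_1^2e^{t-2}\varphi_1(t)^r\,dt .$$

We bound $a_r$ from below, using $c_1,\dots,c_4$ for positive absolute constants. On $[1,2]$ we have $x\ge c_1/r$ and $y_+\ge c_1(t-1)/r$. The difference $y_--y_+$ relaxes at unit rate and has the source $xy_+$, so it is at least $c_2/r^2$ on $[3/2,2]$. Since $y_\pm\le1/4$, it follows that $\varphi_1\ge c_3/r^2$ on $[1,3/2]$. Hence $a_r\ge(c_4/r^2)^r$. Choosing $c=c_4/2$ gives $\varepsilon\le2^{-r}a_r$.

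The kernel of $\tilde{\mathcal Z}$ meets $U^{\otimes r}$ in a subspace of dimension at least $(q-1)^r-N_E$. On this subspace, $\mathcal Z-\tilde{\mathcal Z}$ multiplies all lengths by $a_rq^{r/2}$. Comparing with the sum of the squares of its entries, we obtain
$$\big[(q-1)^r-N_E\big]\,a_r^2q^r\le\varepsilon^2q^{2r}.$$
Therefore $N_E\ge(q-1)^r-(q/4)^r\ge(q-1)^r/2$. ∎

## VI. Summary

We have constructed linear moment equations for surface reaction networks that converge exponentially in their order. The convergence is uniform in the grain size and the number of species, and it holds in both first-order and second-order kinetics. It is also uniform in time when $\nu<W$. For networks of bounded degree, the number of equations is linear in the number of species. For general networks, the best possible power of $J$ lies between constant multiples of $\log(1/\varepsilon)/\log\log(1/\varepsilon)$ and $\log(1/\varepsilon)$.

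These are results on convergence and scaling. The constants have not been optimized, the guaranteed orders are far too high for routine use, and we report no numerical tests. The error is measured on the scale of the whole network, so a rare product requires a correspondingly smaller $\varepsilon$. When $\nu>W$, the coupling $\Gamma$ grows exponentially with the time horizon. With the weights of Sec. II D, this is the case for the methanol parameters of Ref. [4], for which we obtain only a finite-time guarantee. The lower bound concerns linear methods and time-dependent fluxes, and it does not restrict nonlinear closures.

Two questions remain open. One is whether the factor $\log\log(1/\varepsilon)$ between the bounds can be removed. The other is whether the condition $\nu<W$ can be replaced by stability of the rate equations, while keeping the bounds independent of the number of species.
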